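\documentclass[twoside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\DeclareMathOperator*{\wlim}{w-lim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sep}{sep}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\om}{\omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
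\newcommand{\cW}{\mathcal W}
\newcommand{\uM}{\overline{\mathcal M}}
\newcommand{\lM}{\underline{\mathcal M}}
\newcommand{\aM}{\widetilde{\mathcal M}}
\newcommand{\oH}{\overline H}

\begin{document}

\title[Fractal curvature measures with arbitrary overlaps]{Fractal curvature measures and Minkowski content for self-conformal subsets of the line with arbitrary overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the invariant set of a $\cC^{1+\alpha}$ iterated function system on the line, of Minkowski dimension $\delta\in(0,1)$. No separation condition is imposed. We prove that, unless the Minkowski content of $F$ is zero, the following hold. The average fractal curvature measures exist and are positive multiples of a $\delta$-conformal measure. The fractal curvature measures exist if the system is nonlattice, and they do not exist if it is lattice and $\alpha>\delta$. The condition $\alpha>\delta$ is optimal for every $\delta$. If $\alpha>\max\{2\delta,\delta/(1-\delta)\}$, in particular for all smooth and all self-similar systems, then $F$ is Minkowski measurable precisely when the system is nonlattice.
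\end{abstract}
\maketitle

\section{Brief Introduction}

Federer's curvature measures \cite{Fed} are not defined for a typical fractal set, but they are often defined for its parallel neighbourhoods. Winter \cite{Win} obtained fractal curvature measures as rescaled limits along these neighbourhoods. A subset of the line has two of them. One counts the boundary points of the neighbourhoods and the other records their length. The total mass of the second is the Minkowski content, which governs the second term in the eigenvalue asymptotics of a fractal string \cite{LP}.

For self-similar subsets of the line of dimension less than one that satisfy the open set condition (OSC), the existence of these limits depends only on the contraction ratios. They exist in the nonlattice case \cite{Lap,Fal95,Gat,Win}, and the Minkowski content fails to exist in the lattice case \cite{LvF,KW}.

Kesseb\"ohmer and Kombrink \cite{KK10,KK12} treated $\cC^{1+\alpha}$ systems which satisfy the OSC with an interval as open set. Using Lalley's renewal theorems \cite{Lal}, they proved that the average fractal curvature measures always exist and that no averaging is needed for nonlattice systems. The main theorem of the preprint \cite{KK10} also asserts nonexistence for all lattice systems. In the published version \cite{KK12} this assertion is made for analytic maps. These results were extended to graph directed systems in \cite{KK15}, where nonexistence is proved for analytic lattice systems and for piecewise $\cC^{1+\alpha}$ images of lattice systems of similarities. Averages in higher dimensions, under the OSC, are due to Bohl \cite{Boh}. The lattice results rest on a reduction to similarities, which is unavailable even for $\cC^\infty$ systems, as the examples in \cite{ABRS} show.

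In this paper we remove the separation hypothesis from all three parts of the theorem of Kesseb\"ohmer and Kombrink, and we determine the smoothness that its lattice part requires. Overlaps cause two difficulties. First, there is no renewal equation. We replace it by an inequality, which comes from an infinite subsystem with disjoint pieces, and by a maximum principle. Second, the image of a gap need not be a gap, since other pieces may enter it. Such intrusions could conceivably destroy the arithmetic structure of the gap lengths. We exclude this by showing that, at a typical place and scale, only boundedly many translates of the set can be nearly contained in it.

Section \ref{sec:results} contains the statements and Section \ref{sec:prelim} the tools. The two general theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:critical} deals with the critical case $\alpha=\delta$.

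\section{Main Results}\label{sec:results}

For $\alpha>0$ write $\alpha=k+\alpha_0$ with $k\in\mathbb N_0$ and $\alpha_0\in(0,1]$. A function is of class $\cC^\alpha$ if its $k$-th derivative exists and is $\alpha_0$-H\"older continuous.

\begin{defn}
Let $X$ be a nondegenerate compact interval. A \emph{conformal iterated function system (cIFS) of class $\cC^{1+\alpha}$} is a family $\Phi=\{\phi_1,\dots,\phi_N\}$ of $\cC^{1+\alpha}$ maps $\phi_i\colon X\to X$ with $0<|\phi_i'|<1$. Its \emph{self-conformal set} is the nonempty compact set $F$ with $F=\bigcup_i\phi_iF$.
\end{defn}

The sets $\phi_iF$ may intersect in any way, and different compositions of the maps may coincide. Put $\Sigma=\{1,\dots,N\}$, let $\sigma$ be the shift on $\Sigma^\infty$, and let $\pi\colon\Sigma^\infty\to F$ be the code map. The \emph{geometric potential function} is $\xi(\om)=-\ln|\phi_{\om_1}'(\pi\sigma\om)|$. The system is \emph{lattice} if there is a continuous $\psi\colon\Sigma^\infty\to\R$ such that $\xi-\psi+\psi\circ\sigma$ takes its values in a discrete subgroup of $\R$. Otherwise it is \emph{nonlattice}.

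Let $\lambda^0$ be the counting measure, $\lambda^1$ the Lebesgue measure, and $Y_\e$ the closed $\e$-neighbourhood of a set $Y$. The Minkowski dimension
\[
\delta=1-\lim_{\e\to0}\frac{\ln\lambda^1(F_\e)}{\ln\e}
\]
always exists (Lemma \ref{lem:implicit}). We assume throughout that $0<\delta<1$. The curvature scaling exponents of \cite{KK10} are then $\delta$ and $\delta-1$.

\begin{defn}
The \emph{fractal curvature measures} of $F$ are the weak limits
\[
C_0^f(F,\cdot)=\wlim_{\e\to0}\e^{\delta}\lambda^0(\partial F_\e\cap\cdot)/2,\qquad
C_1^f(F,\cdot)=\wlim_{\e\to0}\e^{\delta-1}\lambda^1(F_\e\cap\cdot),
\]
if they exist. The \emph{average fractal curvature measures} $\widetilde C_k^f(F,\cdot)$ are the weak limits, as $T\searrow0$, of the means $|\ln T|^{-1}\int_T^1(\cdots)\,\mathrm d\e/\e$ of the same measures. The upper limit, lower limit and average limit of $\e^{\delta-1}\lambda^1(F_\e)$ are denoted by $\uM(F)$, $\lM(F)$ and $\aM(F)$. We call $F$ \emph{Minkowski measurable} if $0<\lM(F)=\uM(F)<\infty$.
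\end{defn}

\begin{thm}[Arbitrary Overlaps -- Fractal Curvature Measures]\label{thm:main}
Let $F$ be the self-conformal set of a cIFS $\Phi$ of class $\cC^{1+\alpha}$, with $0<\delta<1$. If $\uM(F)=0$, then both fractal curvature measures exist and vanish. Otherwise $0<\lM(F)\le\uM(F)<\infty$, and the following hold.
\begin{enumerate}
\item\label{main:av} The average fractal curvature measures exist and are given by
\[
\widetilde C_0^f(F,\cdot)=\frac{1-\delta}{2}\,\aM(F)\,\nu,\qquad
\widetilde C_1^f(F,\cdot)=\aM(F)\,\nu,
\]
where $\nu$ is a probability measure on $F$ with $\nu(\phi_iB)=\int_B|\phi_i'|^\delta\dd\nu$ for all $i\in\Sigma$ and all Borel sets $B\subseteq F$.
\item\label{main:nl} If $\Phi$ is nonlattice, then $C_k^f(F,\cdot)$ exists and equals $\widetilde C_k^f(F,\cdot)$ for $k\in\{0,1\}$.
\item\label{main:l} If $\Phi$ is lattice and $\alpha>\delta$, then neither $C_0^f(F,\cdot)$ nor $C_1^f(F,\cdot)$ exists.
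\end{enumerate}
\end{thm}

In the lattice case we also obtain, for every $\alpha>0$, an asymptotic formula in terms of a periodic function; see \eqref{eq:asympt}.

Lapidus \cite{Lap} conjectured that lattice sets are not Minkowski measurable. For $\cC^{1+\alpha}$ systems this is refuted in \cite{KK10,KK12}, by examples with $\alpha=\delta$. With more smoothness the conjecture is true on the line, whatever the overlaps.

\begin{thm}[Arbitrary Overlaps -- Minkowski Content]\label{thm:mink}
In the setting of Theorem \ref{thm:main}, suppose that $\uM(F)>0$, that $\Phi$ is lattice and that
\begin{equation}\label{eq:threshold}
\alpha>\max\Big\{2\delta,\frac{\delta}{1-\delta}\Big\}.
\end{equation}
Then $\lM(F)<\uM(F)$.
\end{thm}

The next statement is immediate from the two theorems. Its self-similar case removes the OSC from the theorem of Kombrink and Winter \cite{KW}.

\begin{cor}[Smooth and Self-Similar Systems]
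Let $\Phi$ consist of $\cC^\infty$ maps, for instance of similarities, and suppose that $0<\delta<1$. Then $F$ is Minkowski measurable if and only if $\Phi$ is nonlattice and $\uM(F)>0$.
\end{cor}

Part (\ref{main:l}) of Theorem \ref{thm:main} fails at $\alpha=\delta$, even for disjoint pieces. In particular, the nonexistence assertion of the preprint \cite{KK10} does not hold in the generality stated there.

\begin{thm}[The Critical Exponent]\label{thm:critical}
For every $\delta\in(0,1)$ there is a lattice cIFS of class $\cC^{1+\delta}$, consisting of two maps with disjoint images, whose self-conformal set has dimension $\delta$ and possesses both fractal curvature measures. Their total masses are $2^{-\delta}$ and $2^{1-\delta}/(1-\delta)$.
\end{thm}

\begin{rmk}
We do not claim that \eqref{eq:threshold} is optimal. Whether a lattice set can be Minkowski measurable when $\delta<\alpha\le\max\{2\delta,\delta/(1-\delta)\}$ is left open.
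\end{rmk}

The alternative $\uM(F)>0$ holds whenever $F$ has positive $\delta$-dimensional Hausdorff measure, and so under the hypotheses of \cite{KK10}. It also holds for many sets of zero Hausdorff measure.

\begin{example}
Let $E\subset\R^2$ be a strongly separated self-similar set of dimension $\delta<1$ generated by homotheties, with natural measure $\mu$. Its projections $F^\theta=\mathrm{proj}_\theta E$ are self-similar. Put $I_\theta(\e)=(\mu\times\mu)\{|\mathrm{proj}_\theta(x-y)|\le2\e\}$. The usual projection estimate gives
\[
\int_0^\pi I_\theta(\e)\dd\theta\le C\iint\min\{1,\e/|x-y|\}\dd\mu\dd\mu\le C'\e^\delta,
\]
and the Cauchy--Schwarz inequality gives $\lambda^1(F^\theta_\e)\ge2\e/I_\theta(\e)$. By Fatou's lemma, $F^\theta$ has dimension $\delta$ and $\uM(F^\theta)>0$ for almost every $\theta$. For suitable $E$, the $\delta$-dimensional Hausdorff measure of $F^\theta$ vanishes for a set of directions of positive measure \cite{PSS}.
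\end{example}

\section{Preliminaries}\label{sec:prelim}

We write $B(x,s)=[x-s,x+s]$, and $\|\cdot\|$ is the supremum norm. The letters $c$ and $C$ denote positive constants that may change from line to line. A set is \emph{$s$-separated} if its points have mutual distances at least $s$.

\subsection{Parallel Sets and Gaps}

For a nonempty compact set $Y\subset\R$ put
\[
V(Y)=\lambda^1(Y_1)-2,\qquad v_Y(t)=\ee^{-\delta t}V(\ee^tY)\quad(t\in\R).
\]
Thus $\e^{\delta-1}\lambda^1(Y_\e)=v_Y(-\ln\e)+2\e^\delta$. Since $\lambda^1(A_1\cap B_1)\ge2-\dist(A,B)$, we have
\begin{equation}\label{eq:subadd}
V(A\cup B)\le V(A)+V(B)+\min\{2,\dist(A,B)\}.
\end{equation}

Now let $\lambda^1(Y)=0$. The \emph{gaps} of $Y$ are the bounded components of $\R\setminus Y$. Let $\cN_Y(t)$ be the number of gaps $G$ of length $|G|>t$. Then $V(Y)=\sum_G\min\{|G|,2\}$, and
\begin{equation}\label{eq:gaps}
\lambda^0(\partial Y_\e)=2+2\cN_Y(2\e),\qquad \lambda^1(Y_\e)=\int_0^\e\lambda^0(\partial Y_t)\dd t.
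\end{equation}
For $\cC^1$ diffeomorphisms $g_1,g_2$ defined on the convex hull of $Y$, and for $b\ge1$, the formula for $V$ shows that
\begin{equation}\label{eq:compare}
|g_1'|\le b|g_2'|\quad\Longrightarrow\quad V(g_1Y)\le b\,V(g_2Y).
\end{equation}
In particular $v_Y(t+s)\le\ee^{|s|}v_Y(t)$. Moreover, if $\big|\ln|g'|-s\big|\le\gamma$ on the convex hull of $Y$, then
\begin{equation}\label{eq:transfer}
\ee^{-\gamma}\,\ee^{\delta s}v_Y(t+s)\le v_{gY}(t)\le\ee^{\gamma}\,\ee^{\delta s}v_Y(t+s).
\end{equation}

A \emph{portion} of $Y$ is a nonempty set $Z=Y\cap B$, where $B$ is an interval with endpoints outside $Y$. We have $v_Z\le v_Y$, and $Y_\e\cap B=Z_\e$ for small $\e$. The set $Y$ can be partitioned into finitely many portions $Z_j$ of arbitrarily small diameter, and then $v_Y(t)=\sum_jv_{Z_j}(t)+O(\ee^{-\delta t})$. Consequently, an (average) fractal curvature measure of $Y$ exists if and only if the corresponding total masses converge for every portion $Z$. The limit is then the measure of $Z$.

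The following lemma relates the two orders. It is known; see \cite{LP,RW}.

\begin{lem}\label{lem:orders}
Let $Y$ be a nonempty compact null set and let $M\in[0,\infty)$.
\begin{enumerate}
\item We have $v_Y(t)\to M$ as $t\to\infty$ if and only if $\e^\delta\lambda^0(\partial Y_\e)\to(1-\delta)M$ as $\e\to0$.
\item If $v_Y$ is bounded and has Ces\`aro limit $M$, then $\e^\delta\lambda^0(\partial Y_\e)$ has average limit $(1-\delta)M$.
\end{enumerate}
\end{lem}

\begin{proof}
The integrand in \eqref{eq:gaps} is monotone, so (i) follows by integration and by the monotone density theorem. Part (ii) follows from
\[
\int_T^1\e^{\delta-1}\lambda^0(\partial Y_\e)\dd\e=\Big[\e^{\delta-1}\lambda^1(Y_\e)\Big]_T^1+(1-\delta)\int_T^1\e^{\delta-2}\lambda^1(Y_\e)\dd\e.\qedhere
\]
\end{proof}

Convergence of $v_Y$ prevents the logarithms of the gap lengths from concentrating modulo any period.

\begin{lem}\label{lem:equi}
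Let $Y$ be a compact null set for which $v_Y$ has a finite limit at $\infty$, and let $a>0$ and $b>1$. There is a constant $C$ such that every finite union $A\subseteq\R/a\Z$ of closed arcs, of total length $|A|$, satisfies
\[
\limsup_{\e\to0}\e^\delta\,\#\{\text{gaps $G$ of $Y$}:\ \e/b\le|G|\le b\e,\ \ln|G|+a\Z\in A\}\le C|A|.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:orders}, $t^\delta\cN_Y(t)$ has a finite limit $c'$ as $t\to0$. The admissible values of $\ln|G|$ fill a number of intervals $[x,y]$ which is bounded independently of $\e$. Their total length is at most $(1+2a^{-1}\ln b)|A|$. Each of them accounts for
\[
c'(\ee^{-\delta x}-\ee^{-\delta y})+o(\e^{-\delta})\le c'\delta(b/\e)^\delta(y-x)+o(\e^{-\delta})
\]
gaps.
\end{proof}

\subsection{Bounded Distortion and a Linearising Coordinate}

Let $\Sigma^*$ be the set of finite words, let $|u|$ be the length of $u\in\Sigma^*$, and write $\phi_u=\phi_{u_1}\circ\dots\circ\phi_{u_{|u|}}$. We use the classical Koenigs--Sternberg coordinate \cite{Ste} of $\phi_1$. A related normal form for separated systems is given in \cite{ABRS}.

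\begin{lem}\label{lem:koenigs}
There is an increasing $\cC^{1+\alpha}$ diffeomorphism $h\colon X\to I=[0,1]$ such that the maps $R_u=h\circ\phi_u\circ h^{-1}$ and the set $K=h(F)$ have the following properties.
\begin{enumerate}
\item The map $R_1$ is affine, and the functions $\ln|R_u'|-\ln|R_u'(0)|$, $u\in\Sigma^*$, are bounded in $\cC^\alpha$.
\item The closed subgroup $\Gamma\ne\{0\}$ of $\R$ generated by $\{\ln|R_i'(x)|:i\in\Sigma,\ x\in K\}$ is discrete if and only if $\Phi$ is lattice.
\item If $\Phi$ is lattice, there is a constant $D$ such that for all $u\in\Sigma^*$, $y\in K$ and $z\in I$,
\begin{equation}\label{eq:flat}
|R_u(z)-R_u(y)-R_u'(y)(z-y)|\le D\|R_u'\|\,|z-y|^{1+\alpha}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Put $f_i=\ln|\phi_i'|$ and $r=\max_i\|\phi_i'\|$, and let $x_1$ be the fixed point of $\phi_1$. We claim that for $\gamma=\alpha_0,\alpha_0+1,\dots,\alpha$,
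\begin{equation}\label{eq:holder}
\|f_i\circ\phi_u-f_i(\phi_ux_1)\|_{\cC^\gamma}\le Cr^{\alpha_0|u|}.
\end{equation}
This is clear for $\gamma=\alpha_0$. If it holds for $\gamma$, then the chain rule and summation show that $\ln|\phi_u'|-\ln|\phi_u'(x_1)|$ is bounded in $\cC^\gamma$. Hence $\|\phi_u'\|_{\cC^\gamma}\le Cr^{|u|}$. If $\gamma\le\alpha-1$, the same bound follows for $(f_i\circ\phi_u)'=(f_i'\circ\phi_u)\phi_u'$, which gives \eqref{eq:holder} for $\gamma+1$.

Thus $\ell=\sum_{n\ge0}(f_1\circ\phi_1^n-f_1(x_1))$ converges in $\cC^\alpha$. Choose $h\colon X\to I$ with $h'$ a positive multiple of $\ee^\ell$. Then
\begin{equation}\label{eq:cocycle}
\ln|R_u'|\circ h=\ln|\phi_u'|+\ell\circ\phi_u-\ell.
\end{equation}
This proves (i), with $\ln|R_1'|=f_1(x_1)<0$. It also shows that $\Phi$ is lattice if $\Gamma$ is discrete, with $\psi=\ell\circ\pi$.

Conversely, let $\xi-\psi+\psi\circ\sigma$ take its values in $a_0\Z$. Then
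\[
\ln|\phi_u'(\pi\om)|\equiv\psi(\om)-\psi(u\om)\pmod{a_0}
\]
for $u\in\Sigma^*$ and $\om\in\Sigma^\infty$. Take $u=1^n$, subtract the same relation for $\om=1^\infty$, and let $n\to\infty$. This gives $\ell(\pi\om)\equiv\psi(\om)-\psi(1^\infty)$. Now \eqref{eq:cocycle} yields $\Gamma\subseteq a_0\Z$, and (ii) follows.

In the lattice case $f=\ln|R_u'|$ is therefore locally constant on $K$. As $\delta>0$, the set $K$ is not a singleton and hence has no isolated points. So the derivatives $f',\dots,f^{(k)}$ vanish on $K$, one after the other. Taylor's formula and (i) give $|f(z)-f(y)|\le C|z-y|^\alpha$ for $y\in K$ and $z\in I$. Hence $|R_u'(z)-R_u'(y)|\le C\|R_u'\||z-y|^\alpha$, and integration gives \eqref{eq:flat}.
\end{proof}

Write $K_u=R_uK$ and $r_u=\|R_u'\|$. The $R_i$ need not be contractions, but $r_u\to0$ as $|u|\to\infty$. We fix $D\ge3$ so large that \eqref{eq:flat} holds in the lattice case and that the following two statements are true.
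\begin{itemize}
\item For all $u$ we have $|R_u'|\ge r_u/D$ on $I$. Hence $r_ur_w/D\le r_{uw}\le r_ur_w$.
\item Call $u$ an \emph{$s$-word} if $s/D\le|R_u'|\le s$ on $I$. For all $y\in K$ and $s\in(0,1]$ there is an $s$-word $u$ with $y\in K_u$, and hence with $K_u\subseteq B(y,s)$.
\end{itemize}
For the second statement, take the shortest prefix $u$ of a code of $y$ with $r_u\le s$.

Let $\sep(s)$ be the largest cardinality of an $s$-separated subset of $K$. It is comparable to $\lambda^1(K_s)/s$. The next lemma is an instance of Falconer's implicit method \cite{Fal89}.

\begin{lem}\label{lem:implicit}
The Minkowski dimension $\delta$ of $K$, and so of $F$, exists, and $\sep(s)\le Cs^{-\delta}$ for $s\le1$. Consequently $v:=v_K$ satisfies $v(t)\le C\min\{1,\ee^{(1-\delta)t}\}$ on $\R$.
\end{lem}

\begin{proof}
Let $s,t\le1$. Choose an $s$-word at each point of a $3s$-separated subset of $K$, and apply the corresponding maps to a $3t$-separated subset. This gives $\sep(3st/D)\ge\sep(3s)\sep(3t)$. By iteration, the lower Minkowski dimension is at least $\ln\sep(3s)/\ln(D/s)$ for every $s\le1$. This proves the first sentence. For $t\le0$ use $V(\ee^tK)\le\ee^t$.
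\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:mink}}\label{sec:proofs}

By Lemma \ref{lem:implicit} and \eqref{eq:compare} we have $\uM(F)<\infty$. If $\uM(F)=0$, both fractal curvature measures vanish by Lemma \ref{lem:orders}. For the rest of this section we assume that $\uM(F)>0$, or equivalently that
\[
\limsup_{t\to\infty}v(t)>0.
\]

\subsection{Disjoint Subsystems and the Conformal Measure}

\begin{lem}\label{lem:subsystem}
For every nonempty word $u$ there is a set of words $\Omega\ni u$ with the following properties. The sets $K_\om$, $\om\in\Omega$, are pairwise disjoint, $r_\om\le1/2$ for $\om\ne u$, and every $\cC^1$ diffeomorphism $g$ defined on $I$ satisfies
\begin{equation}\label{eq:cover}
V(gK)\le\sum_{\om\in\Omega}\Big(V(gK_\om)+2D\min\{1,\|g'\|r_\om\}\Big).
\end{equation}
\end{lem}

\begin{proof}
Select $u$ at stage $0$. At stage $n\ge1$, go through the finitely many $2^{-n}$-words $\om$, and select $\om$ whenever $K_\om$ is disjoint from all pieces selected so far. After stage $n\ge0$, every point of $K$ is within $2^{-n}$ of a selected piece. So the selected pieces have dense union in $K$, and a piece $K_\om$ of stage $n\ge1$ is within $2^{1-n}\le2Dr_\om$ of an earlier one. Apply \eqref{eq:subadd} to the images of the pieces under $g$, in the order of selection. By density, the value of $V$ on the finite unions tends to $V(gK)$.
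\end{proof}

We call such a set $\Omega$ a \emph{disjoint subsystem}, and attach to it the function
\[
\zeta(t)=\ee^{-\delta t}\sum_{\om\in\Omega}\min\{1,\ee^tr_\om\}.
\]
It satisfies
\begin{equation}\label{eq:zeta}
\zeta(t+s)\le\ee^{|s|}\zeta(t),\qquad\int_\R\zeta(t)\dd t=\frac1{\delta(1-\delta)}\sum_{\om\in\Omega}r_\om^\delta.
\end{equation}

\begin{lem}\label{lem:conformal}
There is a probability measure $m$ on $K$ such that $m(R_uB)=\int_B|R_u'|^\delta\dd m$ for all $u\in\Sigma^*$ and all Borel sets $B\subseteq K$. Every disjoint subsystem satisfies $\sum_{\om\in\Omega}m(K_\om)=1$ and $\sum_{\om\in\Omega}r_\om^\delta\le D^\delta$.
\end{lem}

\begin{proof}
Put $\mu_t=\ee^{(1-\delta)t}\lambda^1(K_{\ee^{-t}}\cap\cdot)$ and $S(T)=\int_0^Tv(t)\dd t$. Since $\ln v$ is Lipschitz and $\limsup v>0$, we have $S(T)\to\infty$. Choose $T_n\to\infty$ such that $S(T_n)^{-1}\int_0^{T_n}\mu_t\dd t$ converges weakly. The limit $m$ is a probability measure on $K$. For every portion $Z$ of $K$ and every $\cC^1$ diffeomorphism $g$ we claim that
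\begin{equation}\label{eq:cesaro}
\frac1{S(T_n)}\int_0^{T_n}v_{gZ}(t)\dd t\longrightarrow\int_Z|g'|^\delta\dd m.
\end{equation}
For $g=\id$ this is the weak convergence. For general $g$, split $Z$ into small portions and use \eqref{eq:transfer}. A fixed shift of $t$ changes the integrals only by $O(1)$, because $v$ is bounded.

Every neighbourhood of the compact set $R_uZ\subseteq K$ has $\mu_t$-measure at least $v_{R_uZ}(t)$ for large $t$. So \eqref{eq:cesaro} gives
\begin{equation}\label{eq:subconf}
m(R_uB)\ge\int_B|R_u'|^\delta\dd m
\end{equation}
when $B$ is a portion. Relatively open subsets of $K$ are countable disjoint unions of portions, so \eqref{eq:subconf} holds for all Borel sets by regularity.

Let $\Omega$ be a disjoint subsystem. By \eqref{eq:subconf} and disjointness, $\sum r_\om^\delta\le D^\delta$, so $\zeta$ is integrable. With $g=\ee^t\id$, inequality \eqref{eq:cover} reads $v\le\sum_\om v_{K_\om}+2D\zeta$. By \eqref{eq:compare} we have $v_{K_\om}(t)\le r_\om^\delta v(t+\ln r_\om)$. Hence $\int_0^Tv_{K_\om}\le r_\om^\delta(S(T)+C)$ by Lemma \ref{lem:implicit}. Integrating, and using \eqref{eq:cesaro} with dominated convergence, we obtain
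\[
1\le\sum_{\om\in\Omega}\int|R_\om'|^\delta\dd m\le\sum_{\om\in\Omega}m(K_\om)\le1.
\]
So for $u\in\Omega$ the two measures compared in \eqref{eq:subconf} have the same total mass, and therefore coincide. Every nonempty word belongs to some disjoint subsystem.
\end{proof}

Applying the lemma to an $s$-word, we find
\begin{equation}\label{eq:lowerreg}
m(B(y,s))\ge(s/D)^\delta\qquad(y\in K,\ 0<s\le1).
\end{equation}
No corresponding upper bound is assumed or used.

\subsection{The Nonlattice Case and the Average Fractal Curvature Measures}

The next proposition takes the place of a renewal theorem. Its proof adapts the maximum principle of Erd\H os, Feller and Pollard \cite{EFP} to an inequality and to a Markov chain of maps.

\begin{proposition}\label{prop:periodic}
There is a continuous $\Gamma$-periodic function $P\colon\R\to(0,\infty)$ such that $v_Z(t)-P(t)m(Z)\to0$ as $t\to\infty$, for every portion $Z$ of $K$.
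\end{proposition}

\begin{proof}
Let $\cD=\{\ee^sR_u:s\in\R,\ u\in\Sigma^*\}$. For $g\in\cD$ and $u\in\Sigma^*$ put
\[
t(g)=\ln\|g'\|,\quad[g]=\int|g'|^\delta\dd m,\quad H(g)=\frac{V(gK)}{[g]},\quad q_g(u)=\frac{[gR_u]}{[g]}.
\]
Then $H(\ee^s\id)=v(s)$. Bounded distortion and \eqref{eq:compare} give
\begin{equation}\label{eq:Hv}
D^{-1}v(t(g))\le H(g)\le D\,v(t(g)),\qquad D^{-2}r_u^\delta\le q_g(u)\le D\,r_u^\delta.
\end{equation}
In particular $H$ is bounded. For a disjoint subsystem $\Omega$, Lemma \ref{lem:conformal} gives $\sum_{\om\in\Omega}q_g(\om)=1$, and \eqref{eq:cover} gives
\begin{equation}\label{eq:subharm}
H(g)\le\sum_{\om\in\Omega}q_g(\om)H(gR_\om)+C\zeta(t(g)).
\end{equation}
By \eqref{eq:zeta}, $\zeta(t)\to0$ as $t\to\infty$.

Fix $s_*\in\R$, and let $\cD_*=\{\ee^sR_u:s\in s_*+\Gamma,\ u\in\Sigma^*\}$. Let $\oH$ be the upper limit of $H(g)$ as $t(g)\to\infty$ in $\cD_*$. It is positive, because $\Gamma\neq\{0\}$ and $\ln v$ is Lipschitz. A sequence $(g_n)$ in $\cD_*$ is \emph{extremal} if $t(g_n)\to\infty$ and $H(g_n)\to\oH$.

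\smallskip
\textsc{Step 1.} \emph{If $(g_n)$ is extremal, then so is $(g_nR_u)$ for every word $u$.}

Take $\Omega\ni u$. By \eqref{eq:subharm},
\[
\sum_{\om\in\Omega}q_{g_n}(\om)\big(\oH-H(g_nR_\om)\big)\le o(1).
\]
The sum of the negative parts of the terms tends to zero, by the definition of $\oH$ and dominated convergence. So each term tends to zero. Since $q_{g_n}(u)$ is bounded below, the claim follows.

\smallskip
From now on fix a disjoint subsystem $\Omega$ with $r_\om\le1/2$ for all $\om\in\Omega$. Let $\Omega^*$ be the set of finite sequences in $\Omega$, read as words. Consider the Markov chain which starts at $Y_0=g$ and moves from $Y_n$ to $Y_nR_\om$ with probability $q_{Y_n}(\om)$. It begins with the sequence $w\in\Omega^*$ with probability $q_g(w)$. We have $t(Y_{n+1})\le t(Y_n)-\ln2$, so $t(Y_n)$ visits any interval of length one at most twice. For a bounded stopping time $\tau$, iteration of \eqref{eq:subharm} gives
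\begin{equation}\label{eq:stopped}
H(g)\le\E H(Y_\tau)+C\,\E\sum_{n<\tau}\zeta(t(Y_n)).
\end{equation}

\smallskip
\textsc{Step 2.} \emph{We have $\sum_{\om\in\Omega}r_\om^\delta|\ln r_\om|<\infty$.}

Let $U$ be the measure on $\R$ which puts mass $r_w^\delta$ at $-\ln r_w$ for each $w\in\Omega^*$. By \eqref{eq:Hv} and the bound on visits, intervals of length one have uniformly bounded $U$-measure. Use \eqref{eq:stopped} with $g=\ee^t\id$ and a constant $\tau\to\infty$. Since $v$ vanishes at $-\infty$, we get
\begin{equation}\label{eq:green}
v(t)\le C\int\zeta(t-s)\dd U(s).
\end{equation}
Let $(g_n)$ be extremal and $t_n=t(g_n)$. Step 1, applied to an $\ee^{-b}$-word, together with \eqref{eq:Hv} shows that $\liminf_nv(t_n-b)\ge c$, with $c$ independent of $b\ge0$. By \eqref{eq:zeta} there is an $L$ such that the range $|t-s|>L$ contributes less than $c/2$ to the right side of \eqref{eq:green}, for every $t$. So $\liminf_nU(B(t_n-b,L))$ is bounded below by a positive constant independent of $b$. Adding up disjoint intervals of this form, we get
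\[
\liminf_{n\to\infty}U\big((t_n-b,t_n]\big)\ge cb-C\qquad(b\ge0).
\]
If $-\ln r_w\in(t_n-|\ln r_\om|,t_n]$, then $-\ln r_w\le t_n<-\ln r_{w\om}$. A path of the chain has at most one initial segment $w\om$ with the latter property. Hence
\[
\sum_{\om\in\Omega}r_\om^\delta\,U\big((t_n-|\ln r_\om|,t_n]\big)\le C,
\]
and Fatou's lemma proves the claim.

\smallskip
\textsc{Step 3.} \emph{There is a $W$ such that for every sequence $T_n\to\infty$ some extremal sequence satisfies $T_n-W\le t(g_n)\le T_n$.}

Start the chain at $g$ with $t(g)\ge T$, and let $\tau$ be the first $n$ with $t(Y_n)<T$. Distinguishing the unit interval that contains $t(Y_{\tau-1})$, we see that the probability of $t(Y_\tau)<T-W$ is at most
\[
\vartheta(W):=C\sum_{j\ge0}\ \sum_{\om:\,|\ln r_\om|>W+j-\ln D}r_\om^\delta.
\]
By Step 2, $\vartheta(W)\to0$ as $W\to\infty$. Fix $W$ with $\vartheta(W)\le1/2$.

Now take $T=T_n$, and start at the $n$-th term of an extremal sequence chosen so that $t(g)\ge T_n$. The last term in \eqref{eq:stopped} is at most $C\int_{T_n}^\infty\zeta$, so $\E(\oH-H(Y_\tau))\le o(1)$. Outside an event of probability $\vartheta(T_n/2)$ we have $t(Y_\tau)\ge T_n/2$, so $\E(H(Y_\tau)-\oH)^+\to0$. Together these give $\E|\oH-H(Y_\tau)|\to0$. The event $t(Y_\tau)\ge T_n-W$ has probability at least $1/2$, and we take for $g_n$ a suitable value of $Y_\tau$ on it.

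\smallskip
\textsc{Step 4.} \emph{We have $v(s)\to\oH$ as $s\to\infty$ in $s_*+\Gamma$.}

Let $p\in K$ be the fixed point of $R_1$. Put $\chi=-\ln|R_1'|$ and $b(u)=\ln|R_u'(p)|$. Then $b(u1^kw)+k\chi\to b(u)+b(w)$ as $k\to\infty$. So the closure of $\{b(u):u\in\Sigma^*\}$ in the compact group $\Gamma/\chi\Z$ is a semigroup, and hence a group. It contains the classes of $b(iu)-b(u)=\ln|R_i'(R_up)|$, and the points $R_up$ are dense in $K$. It is therefore all of $\Gamma/\chi\Z$.

Let $\gamma>0$. Choose finitely many words $u_j$ such that the $b(u_j)$ are $\gamma$-dense in $\Gamma/\chi\Z$. By Lemma \ref{lem:koenigs}(i) there is a $k$ such that $\ln|g'|$ varies by at most $\gamma$ on $R_1^kI$, for all $g\in\cD$. For $u=1^ku_j1^l$ with $l\ge k$, apply this to $g$ and to $gR_1^kR_{u_j}$. We obtain
\begin{equation}\label{eq:nearaffine}
\Big|\ln|(gR_u)'|-\big(\ln|g'(p)|+b(u_j)-(k+l)\chi\big)\Big|\le2\gamma\quad\text{on }I.
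\end{equation}

Let $s_n\to\infty$ in $s_*+\Gamma$. Take $(g_n)$ from Step 3 with $T_n=s_n+B$, where $B$ is a constant. Then $\ln|g_n'(p)|-s_n$ lies in $\Gamma\cap[B-W-\ln D,B]$. If $B$ is large enough, we can therefore choose $j$ and $l\ge k$, with $l$ bounded independently of $n$, such that the inner bracket of \eqref{eq:nearaffine} for $g=g_n$ is within $\gamma$ of $s_n$. For the resulting word $u$, \eqref{eq:compare} gives
\[
\ee^{-6\gamma}\le H(g_nR_u)/v(s_n)\le\ee^{6\gamma}.
\]
Only finitely many words $u$ occur, so $H(g_nR_u)\to\oH$ by Step 1. As $\gamma$ is arbitrary, $v(s_n)\to\oH$.

\smallskip
\textsc{Step 5.} Put $P(s_*)=\oH$. By Step 4, $P$ is $\Gamma$-periodic and $\ln P$ is Lipschitz. By Steps 4 and 1,
\[
v_{K_u}(s)=H(\ee^sR_u)\,m(K_u)\to P(s_*)\,m(K_u)
\]
for every word $u$, as $s\to\infty$ in $s_*+\Gamma$. Any weak limit point $\mu$ of the measures $\mu_s$ along this coset thus has total mass $P(s_*)$ and satisfies $\mu(K_u)\ge P(s_*)m(K_u)$. The sets $K_w$, $w\in\Omega^n$, are disjoint, have diameter at most $2^{-n}$, and their $m$-measures add up to one. It follows that $\mu=P(s_*)m$.

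So $v_Z(s)-P(s)m(Z)\to0$ along each coset of $\Gamma$. Since this function is uniformly continuous and $\R/\Gamma$ is compact, it tends to zero as $s\to\infty$ in $\R$.
\end{proof}

\begin{proof}[Proof of Parts {\rm(\ref{main:av})} and {\rm(\ref{main:nl})} of Theorem \ref{thm:main}]
Let $g=h^{-1}$. The portions of $F$ are the sets $gZ$, where $Z$ is a portion of $K$. Split $Z$ into small portions and apply \eqref{eq:transfer} and Proposition \ref{prop:periodic} to each of them. This yields
\begin{equation}\label{eq:asympt}
v_{gZ}(t)=\int_ZP\big(t+\ln g'(x)\big)\,g'(x)^\delta\dd m(x)+o(1)\qquad(t\to\infty).
\end{equation}
In particular $\lM(F)>0$. Let $\nu$ be the normalised image under $g$ of the measure $(g')^\delta m$. It is conformal for $\Phi$ by Lemma \ref{lem:conformal} and the chain rule.

The Ces\`aro limit of \eqref{eq:asympt} is the mean value of $P$ times $\int_Z(g')^\delta\dd m$, which is $\aM(F)\nu(gZ)$. If $\Phi$ is nonlattice, then $\Gamma=\R$ and $P$ is constant, so \eqref{eq:asympt} itself converges. This settles $k=1$, and Lemma \ref{lem:orders} settles $k=0$.
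\end{proof}

\subsection{The Lattice Case}

Let $\Phi$ be lattice, so that $\Gamma=a\Z$ with $a>0$. Our aim is the following statement, which holds for every $\alpha>0$.

\begin{proposition}\label{prop:key}
For every $\beta>0$ there is a constant $C$ with the following property. For arbitrarily small $\eta>0$ there are a set $\Lambda\subset\R/a\Z$ with $\#\Lambda\le C\eta^{-\delta-\beta}$ and a sequence $\e_n\to0$ such that, for each $n$, at least $C^{-1}\e_n^{-\delta}$ gaps $G$ of $K$ satisfy
\[
\e_n/C\le|G|\le\e_n\qquad\text{and}\qquad\dist(\ln|G|+a\Z,\Lambda)\le C\eta^\alpha.
\]
\end{proposition}

If the convex hulls of the $K_i$ are disjoint, this is easy. Every small gap is then an image $R_uG$ of one of the $O(\eta^{-\delta})$ gaps $G$ of length about $\eta$, and \eqref{eq:flat} gives $\ln|R_uG|\equiv\ln|G|+O(\eta^\alpha)$ modulo $a$. This is the mechanism behind Sullivan's scaling function \cite{Sul,BF}. With overlaps, the two endpoints of a gap may belong to unrelated pieces, and we have to control the relative position of these pieces.

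Proposition \ref{prop:periodic} shows that $v$ is bounded below on $[0,\infty)$. Hence $\sep(s)\ge cs^{-\delta}$ for all $s>0$. Also $\cN_K(t)\ge ct^{-\delta}$ for small $t$. Indeed, $\cN_K(t)\le\sep(t)\le Ct^{-\delta}$, so for small $\e$ and $\gamma\in(0,1)$,
\[
c\e^{1-\delta}\le\int_0^\e\cN_K(t)\dd t\le C(\gamma\e)^{1-\delta}+\e\,\cN_K(\gamma\e),
\]
and it suffices to fix $\gamma$ small. We can therefore fix $c_0\in(0,1)$ with the following property.
\begin{itemize}
\item[$(*)$] If $Y$ is the image of $K$ under a diffeomorphism whose derivative has modulus at least $s/D^3$, and if $0<\theta\le c_0s$, then $Y$ has at least $2c_0(s/\theta)^\delta$ gaps longer than $2\theta$.
\end{itemize}
Put $M=16D^2(5D^2)^{1+\alpha}$.

\begin{defn}
Let $x\in K$ and $s\in(0,1]$. An affine map $f(z)=\kappa z+b$ with $D^{-1}\le|\kappa|\le D$ \emph{fits at $(x,s)$} if $f(K)$ meets $B(x,s)$ and if, for every $\theta\in[Ms^{1+\alpha},s]$, each $\theta$-separated subset of
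\[
\{w\in f(K)\cap B(x,2s):\dist(w,K)>\theta/4\}
\]
has at most $c_0(s/\theta)^\delta$ points.
\end{defn}

\begin{lem}\label{lem:translates}
For every $L$ there is a number $n(L)$ with the following property. Suppose that $m(B(x,2s))\le Ls^\delta$. Fix $\kappa$ and an interval of length $s$. Then the numbers $b$ in this interval for which $z\mapsto\kappa z+b$ fits at $(x,s)$ can be covered by $n(L)$ intervals of length $s^{1+\alpha}$.
\end{lem}

\begin{proof}
It suffices to bound the cardinality of an $Ms^{1+\alpha}$-separated set $A_1$ of such numbers $b$ whose diameter is at most $c_0s$. Suppose that $\#A_1>8^{k-1}$. Divide the convex hull of $A_i$ into eight equal intervals, and let $A_{i+1}$ be the part of $A_i$ in a most populated one. Then $A_k$ has at least two points. Take $b_0\in A_k$. For $1\le i\le k$ take $b_i\in A_i$ such that $\theta_i=|b_i-b_0|$ is at least half the diameter of $A_i$. Then
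\[
Ms^{1+\alpha}\le\theta_i\le c_0s,\qquad\theta_{i+1}\le\theta_i/4.
\]
Write $f_i(z)=\kappa z+b_i$. Choose $y\in K$ with $f_0(y)\in B(x,s)$, and an $(s/D)$-word $u$ with $y\in K_u$. The set $Y=f_0(K_u)$ lies in $B(x,2s)$, and $(*)$ applies to it.

Fix $i\ge1$. In each gap of $Y$ longer than $2\theta_i$, translate the appropriate endpoint by $b_i-b_0$ into the gap. This gives a point $w\in f_i(K)$ with $\dist(w,Y)=\theta_i$. These points are $\theta_i$-separated, and there are at least $2c_0(s/\theta_i)^\delta$ of them. Since $f_i$ fits, at least $c_0(s/\theta_i)^\delta$ of them are within $\theta_i/4$ of $K$. For each of these, $m(B(w,\theta_i/2))\ge(\theta_i/(4D))^\delta$ by \eqref{eq:lowerreg}. The balls lie in different gaps of $Y$, so
\[
m\{z\in B(x,2s):\theta_i/2\le\dist(z,Y)\le3\theta_i/2\}\ge c_0(4D)^{-\delta}s^\delta.
\]
These $k$ sets are pairwise disjoint. Hence $k\le L(4D)^\delta/c_0$.
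\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix $J\in\mathbb N$ with $2\delta(1+\alpha)^{-J}\le\beta$. Constants in this proof may depend on $J$, but not on the parameters $\eta$ and $\varrho$. For $\eta>0$ put $s_{-1}=1$ and
\[
s_j=\eta^{(1+\alpha)^{j-J}}\qquad(0\le j\le J).
\]
Thus $s_{j+1}=s_j^{1+\alpha}$ for $0\le j<J$, and $s_J=\eta$. We take $\eta$ so small that $5Ds_0\le1$ and $s_j\le s_{j-1}/10$ for $0\le j\le J$.

\smallskip
\textsc{Step 1.} \emph{Reference points and reference pieces.}

For $y\in K$ and $0<\theta\le s\le1$, the set $K\cap B(y,s)$ contains a $5\theta$-separated set of $\lceil c(s/\theta)^\delta\rceil$ points. To see this, map a $(5D\theta/s)$-separated subset of $K$ by an $s$-word. Start from a singleton $Q_{-1}\subset K$, and obtain $Q_j$ by replacing each $y\in Q_{j-1}$ by such a set, with $s=s_{j-1}$ and $\theta=s_j$.

By induction, $Q_j$ is $5s_j$-separated and its cardinality is comparable to $s_j^{-\delta}$. Put $Q=Q_J$. All points of $Q_j$ have equally many descendants in $Q$, and these lie within $2s_j$ of their ancestor. Consequently, for $0\le j\le J$,
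\begin{equation}\label{eq:Qreg}
\#(Q\cap A)\le Cs_j^\delta\,\#Q\quad\text{for every set $A$ of diameter at most }10D^2s_j.
\end{equation}

For $\varrho\in(0,1]$, choose one $\varrho$-word at each point of a $5\varrho$-separated subset of $K$ of maximal cardinality. This gives a set $\cW$ of at least $c\varrho^{-\delta}$ words, and the $\varrho$-neighbourhoods of the pieces $K_\om$, $\om\in\cW$, are pairwise disjoint. Inside these neighbourhoods lie the shells
\[
S_\om=\{z:\varrho\eta^{1+\alpha}\le\dist(z,K_\om)\le5D\varrho s_0\}.
\]
Let $S(\eta,\varrho)$ be their union.

\smallskip
\textsc{Step 2.} \emph{Good pairs.}

Call $(\om,x)\in\cW\times Q$ \emph{good} if, for all $0\le j\le J$,
\begin{align}
m(B(x,2s_j))&\le Ls_j^\delta,\label{eq:good1}\\
m(B(R_\om x,2\varrho\eta))&\le L(\varrho\eta)^\delta,\label{eq:good2}\\
m\big(S_\om\cap B(R_\om x,5D\varrho s_j)\big)&\le c_0(16D^3)^{-\delta}(\varrho s_j)^\delta.\label{eq:good3}
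\end{align}
For fixed $\om$ and $z$, the points $x$ with $|R_\om x-z|\le5D\varrho s_j$ form a set of diameter at most $10D^2s_j$. By \eqref{eq:Qreg}, Fubini's theorem and the disjointness in Step 1, the means of the three left sides over $\cW\times Q$ are at most
\[
Cs_j^\delta,\qquad C(\varrho\eta)^\delta,\qquad C(\varrho s_j)^\delta\,m(S(\eta,\varrho)).
\]
By Markov's inequality we can fix $L$ and $n_0\in\mathbb N$, independently of $\eta$ and $\varrho$, such that at least half of all pairs are good whenever $m(S(\eta,\varrho))\le1/n_0$.

Choose $n_0$ values of $\eta$, all as small as desired, for which the intervals $[\eta^{1+\alpha},5Ds_0]$ are pairwise disjoint. For each $\varrho$ the corresponding sets $S(\eta,\varrho)$ are disjoint, so one of them has measure at most $1/n_0$. One value of $\eta$ therefore works for a sequence $\varrho\to0$. We fix this $\eta$, let $\varrho$ run through this sequence, and put $\e=\varrho\eta$. There are then at least $c\e^{-\delta}$ good pairs.

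\smallskip
\textsc{Step 3.} \emph{Every good pair produces a gap.}

Let $(\om,x)$ be good. Take an $(\e/D)$-word $u$ with $R_\om x\in K_u$, and let $A$ be the convex hull of $K_u$. Then $A\subseteq B(R_\om x,\e/D)$ and $c\e\le|A|\le\e/D$. Let $G$ be a longest gap of $K$ inside $A$. Going from left to right, we find in $K\cap A$ a $3|G|$-separated set of at least $|A|/(4|G|)$ points. The balls of radius $|G|$ around them are disjoint. So \eqref{eq:lowerreg} and \eqref{eq:good2} give
\[
\frac{|A|}{4|G|}\Big(\frac{|G|}{D}\Big)^\delta\le L\e^\delta.
\]
Since $\delta<1$, it follows that $c_1\e\le|G|\le\e$ for a constant $c_1>0$. The points $R_\om x$ are $(5\e/D)$-separated, so different good pairs produce different gaps.

\smallskip
\textsc{Step 4.} \emph{Each endpoint of the gap produces a map that fits.}

Let $e$ be an endpoint of $G$. Write $e=R_\tau y$ with $y\in K$ and a $\varrho$-word $\tau$. As $K_\tau$ does not meet $G$, the point $y$ is an endpoint of a component of $\R\setminus K$, possibly unbounded, of length at least $c_1\eta$. Put
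\[
\kappa=\frac{R_\tau'(y)}{R_\om'(x)},\qquad t=\frac{e-R_\om x}{R_\om'(x)},\qquad f(z)=x+t+\kappa(z-y).
\]
Then $|t|\le\eta$, and $\kappa$ belongs to the finite set $\mathcal K=\{\kappa:\ \ln|\kappa|\in a\Z,\ D^{-1}\le|\kappa|\le D\}$. We claim that $f$ fits at $(x,s)$ for each $s\in\{s_0,\dots,s_J\}$.

Clearly $f(y)\in B(x,s)$. Let $\theta\in[Ms^{1+\alpha},s]$, and let $z\in K$ satisfy $f(z)\in B(x,2s)$ and $\dist(f(z),K)>\theta/4$. Then $|z-y|\le3Ds$, and so $|R_\tau z-R_\om x|\le4D\varrho s$. We show that
\begin{equation}\label{eq:far}
\dist(R_\tau z,K_\om)>\varrho\theta/(8D).
\end{equation}
Otherwise there is a $z'\in K$ with $|R_\tau z-R_\om z'|\le\varrho\theta/(8D)$, and then $|z'-x|\le5D^2s$. Expand $R_\tau$ at $y$ and $R_\om$ at $x$. By \eqref{eq:flat},
\[
\big|R_\tau z-R_\om z'-R_\om'(x)(f(z)-z')\big|\le2D\varrho(5D^2s)^{1+\alpha}=\frac{\varrho Ms^{1+\alpha}}{8D}\le\frac{\varrho\theta}{8D}.
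\]
As $|R_\om'(x)|\ge\varrho/D$, this gives $|f(z)-z'|\le\theta/4$, a contradiction.

Now take $n$ such points $z$ whose images $f(z)$ are $\theta$-separated. The points $R_\tau z\in K$ are $(\varrho\theta/D^2)$-separated, so the balls of radius $\varrho\theta/(16D^2)$ around them are disjoint. These balls lie in $B(R_\om x,5D\varrho s)$. By \eqref{eq:far}, their distance from $K_\om$ is at least $\varrho\theta/(16D)\ge\varrho\eta^{1+\alpha}$, so they also lie in $S_\om$. From \eqref{eq:lowerreg} and \eqref{eq:good3} we get $n\le c_0(s/\theta)^\delta$. This proves the claim.

\smallskip
\textsc{Step 5.} \emph{Counting the possible lengths.}

Let $x\in Q$ satisfy \eqref{eq:good1} for all $j$. Let $T(x)$ be the set of all $t\in[-\eta,\eta]$ with the following property: there are $\kappa\in\mathcal K$ and an endpoint $y$ of a component of $\R\setminus K$ of length at least $c_1\eta$, such that $z\mapsto x+t+\kappa(z-y)$ fits at $(x,s_j)$ for all $0\le j\le J$. This set depends neither on $\varrho$ nor on $\om$. We show that it can be covered by $Cs_0^{-\delta}$ intervals of length $\eta^{1+\alpha}$.

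Fix $\kappa$. The number $b=x+t-\kappa y$ is within $s_0$ of $x-\kappa K$. By Lemma \ref{lem:implicit} it is thus confined to $Cs_0^{-\delta}$ intervals of length $s_0$. Apply Lemma \ref{lem:translates} at the scales $s_0,\dots,s_J$ in turn. This confines $b$ to $Cn(L)^{J+1}s_0^{-\delta}$ intervals of length $\eta^{1+\alpha}$. When $b$ ranges over one of them, $y=(x+t-b)/\kappa$ stays in an interval of length $3D\eta$. That leaves boundedly many possibilities for $y$, because $y$ is an endpoint of a complementary interval of length at least $c_1\eta$. Each possibility confines $t=b+\kappa y-x$ to an interval of length $\eta^{1+\alpha}$, as required.

By Step 4, the two endpoints of the gap $G$ of a good pair $(\om,x)$ give $t,t'\in T(x)$ with $|G|=|R_\om'(x)|\,|t-t'|$. Therefore
\[
|t-t'|\ge c_1\eta\qquad\text{and}\qquad\ln|G|\equiv\ln|t-t'|\pmod a.
\]
For given $x$ and a given pair of covering intervals, the numbers $\ln|t-t'|$ with $|t-t'|\ge c_1\eta$ differ by at most $2\eta^\alpha/c_1$. Let $\Lambda$ contain one such number, modulo $a$, for each choice that admits one. Then $\#\Lambda\le C\,\#Q\,s_0^{-2\delta}\le C\eta^{-\delta-\beta}$.
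\end{proof}

\begin{lem}\label{lem:final}
Let $g$ be a $\cC^1$ diffeomorphism defined on $I$ such that $v_{gK}$ converges at $\infty$. Suppose that, for some $d\ge0$, the set $\{\ln|g'(x)|:x\in K\}$ can be covered by $O(s^{-d})$ intervals of length $s$ as $s\to0$. Then $\alpha(1-d)\le\delta$.
\end{lem}

\begin{proof}
Let $\beta>0$ and consider the gaps $G$ of Proposition \ref{prop:key}. Their images are gaps of $gK$ with lengths in $[\e_n/b,b\e_n]$, where $b$ does not depend on $\eta$. If $e\in K$ is an endpoint of $G$, then $\ln|gG|=\ln|G|+\ln|g'(e)|+o(1)$, uniformly as $n\to\infty$. So for large $n$ the numbers $\ln|gG|$ lie, modulo $a$, in a fixed union of at most $C\eta^{-\delta-\beta}\eta^{-\alpha d}$ arcs of length $C\eta^\alpha$. Lemma \ref{lem:equi} gives $c\le C\eta^{\alpha(1-d)-\delta-\beta}$, with constants independent of $\eta$. Since $\eta$ can be arbitrarily small, $\alpha(1-d)\le\delta+\beta$.
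\end{proof}

\begin{proof}[Proof of Part {\rm(\ref{main:l})} of Theorem \ref{thm:main}]
Suppose that one of the fractal curvature measures of $F$ exists. By Lemma \ref{lem:orders}, $v_Z$ converges for every portion $Z$ of $F$. Split $F$ into portions on whose convex hulls $\ln h'$ varies by at most $\gamma$. Then \eqref{eq:transfer} gives $\limsup v\le\ee^{2\gamma}\liminf v$. As $\gamma$ is arbitrary, $v=v_K$ converges. Lemma \ref{lem:final} with $g=\id$ and $d=0$ yields $\alpha\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mink}]
Suppose that $v_F$ converges, and let $g=h^{-1}$. The function $\ln g'$ is H\"older continuous with exponent $\min\{\alpha,1\}$. By Lemma \ref{lem:implicit}, we may apply Lemma \ref{lem:final} with $d=\delta/\min\{\alpha,1\}$. For $\alpha\le1$ this gives $\alpha\le2\delta$, and for $\alpha\ge1$ it gives $\alpha\le\delta/(1-\delta)$. Both contradict \eqref{eq:threshold}.
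\end{proof}

\section{The Critical Case; Proof of Theorem \ref{thm:critical}}\label{sec:critical}

We arrange gaps of lengths $j^{-1/\delta}$ in the order of the van der Corput sequence. Cantor sets with the same gap lengths in a different order were realised as attractors of smooth systems by Garcia \cite{Gar}. Systems with constant derivative on the attractor are constructed from prescribed gap ratios in \cite{ABRS}.

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Put $\varrho=2^{-1/\delta}$, $\ell_j=j^{-1/\delta}$ and $X=[0,\sum_{j\ge1}\ell_j]$. Define $d_1=1/2$ and $d_{2j+i}=(d_j+i)/2$ for $j\ge1$ and $i\in\{0,1\}$. This sequence lists every dyadic rational in $(0,1)$ once. For $j\ge2^n$, the dyadic interval of length $2^{-n}$ that contains $d_j$ corresponds bijectively to the residue of $j$ modulo $2^n$. So $(d_j)$ is equidistributed. Let
\[
x_j=\sum_{k:\,d_k<d_j}\ell_k,\qquad L_j=(x_j,x_j+\ell_j),\qquad F=X\setminus\bigcup_{j\ge1}L_j.
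\]
The intervals $L_j$ are disjoint and ordered like the $d_j$, and their lengths add up to $|X|$. So $F$ is a compact null set with gaps $L_j$.

Define $c_j>0$ by
\[
\int_0^1\ee^{-c_jt(1-t)}\dd t=\Big(1+\frac1{2j}\Big)^{-1/\delta}.
\]
As a function of $c_j\ge0$, the left side decreases strictly from $1$ to $0$ and has nonzero derivative at $0$. Hence $c_j\le C/j=C\ell_j^\delta$. Let $f=0$ on $F$, and $f(x_j+t\ell_j)=c_jt(1-t)$ for $t\in(0,1)$. On the closure of $L_j$ we have
\[
|f(x)-f(y)|\le C\ell_j^{\delta-1}|x-y|\le C|x-y|^\delta.
\]
Since $f$ vanishes on $F$, it is $\delta$-H\"older continuous on $X$. The maps
\[
\phi_0(x)=\varrho x,\qquad\phi_1(x)=x_1+\ell_1+\varrho\int_0^x\ee^{-f(y)}\dd y
\]
are therefore of class $\cC^{1+\delta}$, with $0<\phi_i'\le\varrho$.

By construction $|\phi_iL_j|=\ell_{2j+i}$. The map $j\mapsto2j+i$ preserves the order of the $d_j$, and $d_{2j}<d_1<d_{2k+1}$ for all $j,k\ge1$. As $F$ is a null set, summing lengths shows that $\phi_iL_j=L_{2j+i}$, and that $\phi_0X$ and $\phi_1X$ are the two components of $X\setminus L_1$. Thus $F=\phi_0F\cup\phi_1F$. Both derivatives equal $\varrho$ on $F$, so $\xi$ is constant and the system is lattice.

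Finally, let $Z$ be the portion of $F$ between two gaps $L_k$ and $L_l$ with $d_k<d_l$. By equidistribution,
\[
t^\delta\cN_Z(t)=t^\delta\,\#\{j<t^{-\delta}:d_k<d_j<d_l\}\longrightarrow d_l-d_k\qquad(t\to0).
\]
The same holds for portions containing an endpoint of $X$, with $0$ in place of $d_k$ or $1$ in place of $d_l$. By \eqref{eq:gaps} and Lemma \ref{lem:orders}, $F$ has dimension $\delta$ and both fractal curvature measures exist, with
\[
C_0^f(F,Z)=2^{-\delta}(d_l-d_k),\qquad C_1^f(F,Z)=\frac{2^{1-\delta}}{1-\delta}(d_l-d_k).\qedhere
\]
\end{proof}

\end{document}
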